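\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\pt}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Fin}{F^{\mathrm{in}}}

\begin{document}

\title{Point vortices in the inviscid limit of the resistive MHD equations on $\RR^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that point vortices persist in the vanishing viscosity limit of two-dimensional magnetohydrodynamics with fixed magnetic diffusivity $\eta$, provided that each circulation satisfies $|\Gamma|>8\sqrt3\,\pi\eta$. The magnetic field may be large and need not vanish at the vortices initially. On a time interval independent of the viscosity, each vortex expels the field, keeps its circulation and moves with the surrounding fluid. Subsequences converge to solutions of a magnetic vortex-wave system whose regular vorticity is bounded on average near the vortices. The constant $8\sqrt3\,\pi$ is sharp for the existence of such solutions.
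\end{abstract}

\section{Introduction}

This paper concerns concentrated vortices in an electrically conducting fluid. We consider the incompressible MHD equations on $\RR^2$, written for the vorticity $\w$ and the magnetic potential $A$:
\begin{equation}\label{MHD}
\begin{aligned}
\pt_t\w+u\cdot\nabla\w&=\nu\Delta\w+b\cdot\nabla j,\\
\pt_tA+u\cdot\nabla A&=\eta\Delta A .
\end{aligned}
\end{equation}
Here
\[
u=K\star\w,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad b=\nabla^\perp A,\qquad j=\Delta A,
\]
and $x^\perp=(-x_2,x_1)$. We fix $\eta>0$ and let $\nu\to0$. This is the limit of small magnetic Prandtl number, relevant to liquid metals and planetary cores.

Without a magnetic field, concentrated vortices are well understood. The point vortex system was derived from the Euler equations by Marchioro and Pulvirenti \cite{MP93}, and from the Navier--Stokes equations by Marchioro \cite{Ma98} and Gallay \cite{Ga11}. A regular background leads to the vortex-wave system \cite{MP91,LM}. Nguyen and Nguyen \cite{NN} justified it as an inviscid limit for short times, and Nguyen \cite{N26} recently did so on arbitrary finite intervals. All these works use the fact that vorticity is transported and diffused without a source.

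The Lorentz force creates vorticity of both signs, and its effect on a vortex is a classical question. When the force is neglected, a vortex expels the magnetic field from its core \cite{We}. Bajer \cite{Ba} solved this kinematic problem for a point vortex. When the force is retained, the field can brake or disrupt the vortex. This competition has been studied by scaling arguments, reduced models and simulations \cite{GMT,MGH,DDT}. On the rigorous side, Gao, Lin and Zhao \cite{GLZ} recently established flux expulsion for steady flows in a disk. For the evolution problem with $\nu=0$, global weak solutions are known when the vorticity lies in $L^2$, and higher integrability propagates \cite{Ko,CW,Ji}. To our knowledge, no existence theorem or inviscid limit was available for point vortices, even for short times.

We take smooth vortex cores of radius $O(\sqrt\nu)$, the size that viscosity gives to a Dirac mass in unit time. Fix distinct points $z_1^0,\dots,z_N^0$ and nonzero numbers $\Gamma_1,\dots,\Gamma_N$. The data are
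\begin{equation}\label{data}
\w|_{t=0}=\sum_{i=1}^N\Gamma_i\rho^\nu_{i,0}+f_0^\nu,\qquad A|_{t=0}=A_0\in C_c^\infty(\RR^2).
\end{equation}
Each $\rho^\nu_{i,0}$ is a smooth probability density, supported in $B(z_i^0,C_0\sqrt\nu)$ and bounded by $C_0/\nu$. The functions $f_0^\nu\in C_c^\infty$ are bounded in $L^1\cap L^\infty$ and converge in $L^1$ to some $f_0$. For $\nu>0$ the problem has a unique global smooth solution. This follows from the theory in \cite{ST}, after subtracting a stationary radial flow that carries the total circulation.

\subsection{Magnetic vortex-wave system}

The limiting vorticity will be $\sum_i\Gamma_i\delta_{z_i(t)}+f$, with constant $\Gamma_i$ and
\begin{equation}\label{VW}
\begin{aligned}
&\pt_tf+u\cdot\nabla f=b\cdot\nabla j,\qquad \pt_tA+u\cdot\nabla A=\eta\Delta A,\\
&u=K\star f+\sum_i\Gamma_iK(\cdot-z_i),\\
&\dot z_i=(K\star f)(z_i)+\sum_{l\ne i}\Gamma_lK(z_i-z_l).
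\end{aligned}
\end{equation}
By a \emph{solution} on $[0,T]$ we mean a triple $((z_i),f,A)$ with initial value $((z_i^0),f_0,A_0)$ and the following properties. The paths $z_i$ are Lipschitz and do not meet. The function $f$ is bounded in $L^1$ and weakly continuous in $L^p$ for some $p>2$. The potential $A$ is continuous, and $b$ is bounded. The first two equations hold in distributions away from the paths, with $b\cdot\nabla j=\operatorname{curl}\operatorname{div}(b\otimes b)$.

It is not evident that the circulations should be constant. In the quasi-static approximation, $b\cdot\nabla j$ is replaced by $-\eta^{-1}(b\cdot\nabla)^2\Delta^{-1}\w$. Applied to a point vortex, this operator produces a Dirac mass of the opposite sign and a nonintegrable tail, unless $b$ vanishes at the vortex. So the validity of \eqref{VW} depends on how strongly the field is expelled.

\subsection{Main results}

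Our first theorem derives \eqref{VW} from \eqref{MHD}.

\begin{theorem}\label{main}
Assume that $|\Gamma_i|>8\sqrt3\,\pi\eta$ for every $i$, and let $2<p<\infty$. There are $T,C>0$, with $CT\le\frac12$, such that the following holds for all small $\nu$. On $[0,T]$ the solution of \eqref{MHD}--\eqref{data} satisfies
\[
\w^\nu=\sum_i\Gamma_i\rho_i^\nu+f^\nu+g^\nu,
\]
where $\rho_i^\nu(t)$ is a probability density with center of mass $z_i^\nu(t)$, and
\begin{gather*}
\int|x-z_i^\nu|^2\rho_i^\nu\,dx\le C\nu^{1-Ct},\qquad \|f^\nu\|_{L^1\cap L^p}\le C,\qquad \|g^\nu\|_{L^1}\le C\nu^{1/2},\\
|b^\nu(t,x)|\le \frac{C}{\sqrt t}\Big(\min_i|x-z_i^\nu(t)|+\nu^{1/5}\Big).
\end{gather*}
Every sequence $\nu\to0$ has a subsequence along which $z_i^\nu\to z_i$ uniformly, $f^\nu(t)\rightharpoonup f(t)$ in $L^p$ for every $t$, and $(A^\nu,b^\nu)\to(A,b)$ locally uniformly away from the paths $z_i$. The limit solves \eqref{VW} and satisfies
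\begin{equation}\label{avg}
|b(t,x)|\le \frac{C}{\sqrt t}\min_i|x-z_i(t)|,\qquad
\sup_{i,\ t\le T,\ r>0}\ \frac1{r^2}\int_{B(z_i(t),r)}|f(t)|^p\,dx<\infty .
\end{equation}
Moreover $b\cdot\nabla j\in L^1(0,T;L^1\cap L^p)$, and the equations hold in distributions across the paths.
\end{theorem}

The second theorem shows that the condition on the circulations cannot be relaxed.

\begin{theorem}\label{sharp}
Assume that $0<|\Gamma_1|\le8\sqrt3\,\pi\eta$ and $\nabla A_0(z_1^0)\neq0$. Then there is no $T>0$ for which \eqref{VW} has a solution on $[0,T]$ with
\[
\sup_{t\le T,\ r>0}\ \frac1{r^2}\int_{B(z_1(t),r)}|f(t)|\,dx<\infty .
\]
\end{theorem}

Theorem \ref{main} is local in time, and we do not prove uniqueness for \eqref{VW}. Theorem \ref{sharp} says that a weaker vortex must create unbounded vorticity around itself. It does not say that the vortex is destroyed.

The threshold comes from an indicial root. Set $\alpha=\Gamma/(2\pi\eta)$. The first angular mode of $A$ vanishes at the vortex like $r^\sigma$, where $\sigma=\operatorname{Re}\sqrt{1+i\alpha}$, and it produces a source of size $r^{2\sigma-4}$. We have $\sigma>2$ exactly when $\alpha^2>48$. The same root, and the same number, appear in the work of Hillairet and Wittwer \cite{HW} on steady exterior flows.

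We now describe the proof. As in \cite{GG,Ga11,NN}, we split the vorticity into concentrated and regular components, all carried by the full velocity, and study each core in its own moving frame. Three further issues arise.

First, the radial mode of $A$ is not expelled, so $b$ vanishes only linearly at a vortex. We isolate this mode by an excess decay iteration and use that it exerts no torque on its own current.

Second, the Lorentz force does not preserve $L^\infty$ bounds on the vorticity; see \cite{WZ}. Yet concentration requires a log-Lipschitz bound at the vortex. We extract an explicit part of the force, which is handled by a barrier. The rest is small in $L^p$ near the vortices.

Third, the force creates a sign-changing perturbation $g$ of the core, whose velocity is much larger than the core radius. We control its effect through a cancellation in the angular impulse.

\subsection{Notations}

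Rescaling time, $u$ and $b$, we assume that $\eta=1$. We write
\[
\eps=\sqrt\nu,\qquad \{F,G\}=\nabla^\perp F\cdot\nabla G,\qquad \|F\|_{1,q}=\int_0^T\|F(t)\|_{L^q}\,dt .
\]
We set $B_r=B(0,r)$, $Q_r(t_0)=(t_0-r^2,t_0]\times B_r$ and $Q_r=Q_r(0)$. Constants in $\lesssim$ are independent of $\eps$ and $T$. A quantity is \emph{negligible} if it is $O(\eps^n)$ for every $n$. A number is \emph{dyadic} if it is a power of $2$.

\section{Approximate solution and decomposition}

\subsection{The magnetic field around a point vortex}

In polar coordinates $y=re^{i\theta}$, let
\[
\cM_\alpha=\pt_t+\alpha r^{-2}\pt_\theta-\Delta,\qquad s=\sqrt{1+i\alpha},\qquad \sigma=\operatorname{Re}s .
\]
For $\alpha\ne0$ we have $\sigma>1$. Given $\zeta\in\RR^2\simeq\mathbb C$, the self-similar solution of $\cM_\alpha H=0$ with $H(0,y)=\zeta\cdot y$ is (compare \cite{Ba})
\begin{equation}\label{H}
H=\operatorname{Re}\Big(\bar\zeta\,re^{i\theta}\,\Psi\big(\tfrac{r^2}{4t}\big)\Big),\qquad
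\Psi(X)=c_sX^{\frac{s-1}2}\,{}_1F_1\big(\tfrac{s-1}2;s+1;-X\big),
\end{equation}
where $c_s\neq0$ is chosen so that $\Psi(\infty)=1$. The power series and the asymptotic expansion of Kummer's function give, for $0\le n\le3$,
\begin{equation}\label{Hbd}
|\nabla^nH|\lesssim r^{1-n}\Big(\frac r{\sqrt t}\Big)^{\sigma-1}\quad(r^2\le t),\qquad
|\nabla^n(H-\zeta\cdot y)|\lesssim \frac t{r^{1+n}}\quad(r^2\ge t).
\end{equation}

Until Section \ref{sec-sharp} we assume that $\alpha_i=\Gamma_i/2\pi$ satisfies $\alpha_i^2>48$. We fix $\delta\in(0,\frac14]$ such that $2+2\delta<\sigma$ for every $\alpha=\alpha_i$. Then
\begin{equation}\label{S0bd}
|\{H,\Delta H\}|\lesssim t^{-1}\min(Y^\delta,Y^{-\delta}),\qquad Y=r^2/t .
\end{equation}
In particular, the supremum of $|\{H,\Delta H\}|$ over a dyadic annulus has time integral $O(1)$.

\subsection{Decomposition of the vorticity}

We drop the superscript $\nu$ and set
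\[
\cL=\pt_t+u\cdot\nabla-\nu\Delta,\qquad S=b\cdot\nabla j=\{A,\Delta A\}.
\]
Let $\rho_i$ solve $\cL\rho_i=0$ with initial value $\rho_{i,0}$. It is a probability density, and $\|\rho_i\|_{L^\infty}\lesssim\eps^{-2}$. Define
\[
z_i(t)=\int x\rho_i\,dx,\qquad y_i=x-z_i(t),\qquad d=\min_i|y_i| .
\]
Let $H_i$ be given by \eqref{H} with $\alpha=\alpha_i$ and $\zeta=\zeta_i:=\nabla A_0(z_i(0))$.

Fix a dyadic $r_0\le\frac1{100}$ with $32r_0\le|z_i^0-z_l^0|$ for $i\ne l$. Fix a cutoff $\chi\in C_c^\infty(B_{8r_0})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{4r_0}$. We use the exponents
\[
\kappa=\frac\delta{1000},\qquad \gamma=\frac\delta{12},\qquad k=\frac{40}\kappa,\qquad p\ge\frac{20}\gamma .
\]
Increasing $p$ only strengthens Theorem \ref{main}. For a small $\beta>0$, let
\[
\lambda=\eps^{1-\beta},\qquad G=\eps^{1/2-\kappa/4},\qquad R(t)=\eps^{1/2-\kappa}(t+\eps)^{1/4}.
\]
Let $\ell$ and $R_n$, $1\le n\le5$, be the smallest dyadic numbers not less than $\eps^{1-2\beta}$ and $\eps^{1/2-n\kappa}$, respectively. Thus $\lambda\ll\ell\ll R(t)\le R_1$.

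The explicit part of the source is
\[
S^0=\sum_i\{H_i,\Delta H_i\}(t,y_i)\,\one_{\ell<|y_i|\le r_0}.
\]
We split $S=F^\flat+F^\sharp+\Fin$, where
\[
F^\flat=S^0\one_{d\ge R(t)},\qquad F^\sharp=(S-S^0)\one_{d>R_4},\qquad
\Fin=S^0\one_{d<R(t)}+(S-S^0)\one_{d\le R_4}.
\]
Let $F_i$ be the part of $\Fin$ supported in $|y_i|\le R_4$. Define $f^\flat,f^\sharp,g_i$ by
\[
\cL f^\flat=F^\flat,\qquad \cL f^\sharp=F^\sharp,\qquad \cL g_i=F_i,
\]
with $f^\flat(0)=f_0^\nu$ and zero data for the others. With $f=f^\flat+f^\sharp$ and $g=\sum_ig_i$, we have $\w=\sum_i\Gamma_i\rho_i+f+g$. Recall that the solution operator of $\cL$ is a contraction on every $L^q$.

We shall propagate the following bounds:
\begin{gather}
\|f\|_{L^1}+\|f\|_{L^p}+\sup_{i,\ \varrho\ge\eps}\varrho^{-2/p}\|f\|_{L^p(B(z_i,\varrho))}\le M,\label{B1}\\
|z_i-z_i^0|\le r_0,\qquad \int|y_i|^2\rho_i\le\lambda^2,\qquad \Big(\int|y_i|^k\rho_i\Big)^{1/k}\le\eps^{\kappa/2}R(t),\label{B2}\\
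\|\Fin\|_{1,1}\le\eps^{1+50\kappa},\qquad \|\Fin\|_{1,2}\le\eps^{1/2-\kappa/8},\qquad \|\Fin\|_{1,p}\le\eps^{-3/2}.\label{B3}
\end{gather}

\begin{proposition}\label{boot}
There are $M,\beta,T>0$ such that \eqref{B1}--\eqref{B3} hold on $[0,T]$ for all small $\eps$.
\end{proposition}

The bounds hold strictly at $t=0$, and their left sides are continuous in time. It therefore suffices to assume them on a short interval $[0,T]$ and recover them with half their right sides. We make this assumption in Sections \ref{sec-irr}--\ref{sec-reg}.

The parameters are chosen in the order $M,\beta,T,\eps$. Implicit constants may depend on $M$ and $\beta$. We write $X\lesssim_*Y$ for $X\lesssim\eps^{-C_*\beta}Y$, where $C_*$ depends only on $p$. This notation absorbs powers of $\log(1/\eps)$. We take $\beta$ so small that $C_*\beta\le\kappa/100$ in each of its finitely many uses.

\section{Estimates for the irregular part}\label{sec-irr}

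In this section we prove that the cores stay concentrated.

\begin{proposition}\label{conc}
The bounds \eqref{B2} hold with half their right sides. Moreover, $\int|y_i|^2\rho_i\lesssim\eps^{2-Ct}$.
\end{proposition}

We work near one vortex and write $y=y_i$. Set
\[
U_i=u-\Gamma_iK\star\rho_i,\qquad V_i=u-\dot z_i,\qquad E_i=V_i-\Gamma_iK(y).
\]
Since $K$ is odd, $\dot z_i=\int U_i\rho_i$.

\subsection{The velocity field}

\begin{lemma}\label{vel}
We have $|\dot z_i|\lesssim1$ and $|u|\lesssim\eps^{-1}$, and $|u|\lesssim1$ where $d\ge r_0/4$. For $|y|\le8r_0$ and $r\le8r_0$,
\begin{gather}
|U_i-\dot z_i|\lesssim|y|\log\frac1{|y|+\eps}+G,\label{U}\\
|V_i|\lesssim\frac\lambda{\eps|y|},\qquad \|E_i\|_{L^{3/2}(B_r)}\lesssim\lambda^{1/3}+r^{4/3}.\label{V}
\end{gather}
For $R(t)\le|y|\le8r_0$,
\begin{equation}\label{rad}
|V_i|\lesssim\frac1{|y|},\qquad \frac{|V_i\cdot y|}{|y|^2}\le C\log\frac1{|y|}+\frac{\eps^{\kappa/2}}{t+\eps}.
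\end{equation}
\end{lemma}

\begin{proof}
We use the elementary bound $\|K\star h\|_{L^\infty}\lesssim\|h\|_{L^1}^{1/2}\|h\|_{L^\infty}^{1/2}$. It gives $|K\star\rho_l|\lesssim\eps^{-1}$. By \eqref{B2}, the part of $\rho_l$ in $|y_l|\ge R(t)/2$ has mass $O(\eps^{20})$, so its velocity is $O(\eps^9)$. In particular, for $l\neq i$, the field $K\star\rho_l$ is Lipschitz on $|y|\le8r_0$ up to an error $O(\eps^9)$.

Splitting the kernel at distances $\eps^{10}$ and $1$, and using \eqref{B3}, we get
\begin{equation}\label{Kg}
\|K\star g_l\|_{L^\infty}\lesssim\eps^5\|g_l\|_{L^p}+|\log\eps|^{1/2}\|g_l\|_{L^2}+\|g_l\|_{L^1}\lesssim G .
\end{equation}
By \eqref{B1}, $K\star f$ is bounded. Split $f$ into its parts in $B(z_i,2(|y|+\eps))$ and in the dyadic annuli outside this ball. H\"older's inequality and \eqref{B1} give
\begin{equation}\label{Kf}
|K\star f(x)-K\star f(z_i)|\lesssim(|y|+\eps)\log\frac1{|y|+\eps}.
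\end{equation}
Averaging these bounds against $\rho_i$ yields $|\dot z_i-U_i(z_i)|\lesssim G$. This proves \eqref{U} and the bounds on $\dot z_i$ and $u$.

The part of $\rho_i$ within distance $|y|/2$ of $x$ has mass $O(\lambda^2/|y|^2)$, and the rest generates a velocity $O(1/|y|)$ at $x$. This gives the first bound in \eqref{V}. The tail estimate above gives the first bound in \eqref{rad}. By scaling, $\|K(\cdot-y')-K\|_{L^{3/2}(\RR^2)}=C|y'|^{1/3}$. Hence
\begin{equation}\label{core32}
\|K\star\rho_i-K(y)\|_{L^{3/2}(\RR^2)}\lesssim\lambda^{1/3},
\end{equation}
and the second bound in \eqref{V} follows.

Finally, for $|y'|\le|y|/2$,
\[
y\cdot K(y-y')=-\frac{y\cdot y'^\perp}{2\pi|y-y'|^2}=-\frac{y\cdot y'^\perp}{2\pi|y|^2}+O\Big(\frac{|y'|^2}{|y|^2}\Big).
\]
Since $\int y\rho_i=0$, we obtain $|y\cdot K\star\rho_i|\lesssim\lambda^2|y|^{-2}+\eps^9|y|$ for $|y|\ge R(t)$. Together with \eqref{U}, this proves \eqref{rad}, because
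\[
\frac{\lambda^2}{R(t)^4}+\frac G{R(t)}\lesssim\frac{\eps^{3\kappa/4}}{t+\eps}.\qedhere
\]
\end{proof}

\subsection{Localization}

\begin{lemma}\label{loc}
Let $\cL h=F$ and $h(0)=0$, with $\|F\|_{1,1}+\|F\|_{1,p}\le\eps^{-2}$.
\begin{enumerate}
\item[(a)] On $|y_i|>R_2/8$, the function $\rho_i$ is negligible in $L^\infty$ and in $L^1((1+|y_i|^k)dx)$.
\item[(b)] If $F$ is supported in $|y_i|\le R_n$, with $1\le n\le4$, then on $|y_i|>R_{n+1}/8$ the function $h$ is negligible in $L^p$ and in $L^1((1+|y_i|^2)dx)$.
\item[(c)] If $F$ is supported in $d>r/2$, with $\eps^{1/5}\le r\le r_0$, then $h$ is negligible in $L^p(\{d<r^2\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a forward or backward stochastic trajectory of $\cL$. In the moving frame it solves $dZ=\pm V_i\,d\tau+\sqrt{2\nu}\,dW$. Put $\xi=\log(1/|Z|)$. Since the logarithm is harmonic,
\[
d\xi=\mp|Z|^{-2}V_i\cdot Z\,d\tau+d\mathfrak m\qquad\text{while }R_1\le|Z|\le r_0 .
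\]
Here $\mathfrak m$ is a martingale, which we keep constant outside this region. Its quadratic variation is at most $2\nu T/R_1^2\le2\eps$. So $\sup|\mathfrak m|\le\frac18$ outside an event of negligible probability. Then \eqref{rad} and Gronwall's lemma show that any two times $\tau,\tau'$ of one stay in the region satisfy
\[
\xi(\tau')\le e^{CT}\big(\xi(\tau)+\tfrac12\big)\le\big(1+\tfrac\kappa2\big)\xi(\tau)+1 .
\]
The trajectory therefore crosses none of the annuli $\{R_n\le|y_i|\le R_{n+1}/8\}$ and $\{r^2\le|y_i|\le r/2\}$, in either direction.

Let $X_\tau$ be the backward trajectory from $(t,x)$. We have $\rho_i(t,x)=\mathbb E\rho_{i,0}(X_0)$ and
\[
|h(t,x)|\le\int_0^t\mathbb P\big(X_\tau\in\operatorname{supp}F(\tau)\big)^{1/2}\big(\mathbb E|F(\tau,X_\tau)|^2\big)^{1/2}\,d\tau .
\]
The last factor has $L^p_x$ norm at most $\|F(\tau)\|_{L^p}$, since the flow preserves area. This proves the $L^\infty$ and $L^p$ assertions. The weighted $L^1$ assertions follow from the Cauchy--Schwarz inequality along forward trajectories, whose moments are polynomial in $\eps^{-1}$.
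\end{proof}

The next lemma is the only place where the smoothing effect of viscosity is used.

\begin{lemma}\label{smooth}
If $\ell<r\le r_0$ and $r/8<d<4r$, then $\rho_l(t,x)\lesssim_*r^{-4}$ for every $l$.
\end{lemma}

\begin{proof}
Let $\tau=cr^2\eps/\lambda$, with $c$ small. By \eqref{V}, the backward trajectory stays in $\{r/16<d<8r\}$ for a time $\min(t,\tau)$, outside an event of negligible probability. On this set $\rho_l$ vanishes initially and always has mass $O(\lambda^2/r^2)$. If $t\le\tau$, then $\rho_l(t,x)$ is negligible. Otherwise Nash's estimate \eqref{nash} bounds it, up to a negligible term, by
\[
C(\nu\tau)^{-1}\lambda^2r^{-2}\lesssim(\lambda/\eps)^3r^{-4}.\qedhere
\]
\end{proof}

\subsection{Moment estimates}

\begin{proof}[Proof of Proposition \ref{conc}]
The bound on $z_i$ follows from $|\dot z_i|\lesssim1$. Let $I_n=\int|y|^n\rho_i$.

\emph{The second moment.} Put $w=\Gamma_i\rho_i+g_i$ and $W=u-K\star w$. By \eqref{Kf}, Lemma \ref{loc}(b) for $g_l$ with $l\ne i$, and the proof of Lemma \ref{vel},
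\[
|W(x)-W(z_i)|\lesssim(|y|+\eps)|\log\eps|\qquad\text{for }|y|\le r_0 .
\]
The self-interaction of $w$ does not change its angular impulse, since $(y-y')\cdot K(y-y')=0$. As $\cL w=F_i$ and $\int y\rho_i=0$, we find
\[
\frac d{dt}\int|y|^2w=2\Gamma_i\int y\cdot\big(W-W(z_i)\big)\rho_i+2\int y\cdot(W-\dot z_i)g_i+4\nu\int w+\int|y|^2F_i .
\]
By Lemma \ref{loc}, the first two integrals may be restricted to $|y|\le R_5$, up to negligible errors. The first is $O(|\log\eps|(I_2+\eps^2))$. By \eqref{U} and \eqref{Kg}, the second is bounded by $CR_5^2|\log\eps|\,\|g_i\|_{L^1}$, which is $O(\eps^2)$ by \eqref{B3}. In the same way, $\int|y|^2|g_i|$ and $\int_0^T\!\int|y|^2|F_i|$ are $O(\eps^2)$. Thus
\[
I_2(t)\lesssim\eps^2+|\log\eps|\int_0^t(I_2+\eps^2)\,d\tau .
\]
Hence $I_2\lesssim\eps^{2-Ct}$. If $CT\le\beta$, this is at most $\lambda^2/2$ for small $\eps$.

\emph{The moment of order $k$.} We use the symmetrization of Iftimie, Sideris and Gamblin \cite{ISG}:
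\[
\int|y|^{k-2}y\cdot(K\star\rho_i)\rho_i=-\frac1{4\pi}\iint\frac{|y|^{k-2}-|y'|^{k-2}}{|y-y'|^2}\,(y\cdot y'^\perp)\,\rho_i\rho_i' .
\]
Subtract $(|y|^{k-4}-|y'|^{k-4})\,y\cdot y'^\perp$ from the kernel. This term has integral zero. The remaining kernel is $O(|y|^{k-4}|y'|^2+|y'|^{k-4}|y|^2)$, as one sees by distinguishing whether $|y|$ and $|y'|$ are comparable. With \eqref{U} and Lemma \ref{loc}(a), we obtain
\[
I_k'\lesssim\lambda^2I_{k-4}+\eps^2I_{k-2}+GI_{k-1}+|\log\eps|\,I_k+\eps^k .
\]
Therefore $m=(I_k+\eps^k)^{1/k}$ satisfies $m'\lesssim\lambda^2m^{-3}+G+|\log\eps|\,m$. It follows that
\[
m(t)\lesssim\eps^{-CT}\big(\eps+(\lambda^2t)^{1/4}+Gt\big)\lesssim\eps^{1/2-\kappa/4-CT}(t+\eps)^{1/4}.
\]
If $CT\le\kappa/8$, this is at most $\frac12\eps^{\kappa/2}R(t)$ for small $\eps$.
\end{proof}

\section{Estimates for the Lorentz force}\label{sec-lor}

For dyadic $r$ with $\ell<r\le r_0$, let
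\[
D_r=\{r/2<d\le r\},\qquad D_r^*=\{r/8<d<4r\}.
\]
Let also $D_\ell=\{d\le\ell\}$ and $D_\ell^*=\{d<4\ell\}$. Define
\[
\Theta(r)=r^\delta+(\lambda/r)^{1/3},\qquad
N_r=\begin{cases}\eps^{-2\beta},&r\le R_4,\\ 1,&r>R_4.\end{cases}
\]
By Lemma \ref{vel}, $r|V_i|\lesssim N_r$ on the part of $D_r^*$ near $z_i$. The aim of this section is the following estimate.

\begin{proposition}\label{lor}
For dyadic $r\in[\ell,r_0]$ and $q\in\{\frac32,2,p\}$,
\begin{equation}\label{Sest}
\|(S-S^0)\one_{D_r}\|_{1,q}\lesssim N_r^{C_*}\,|\log r|\,\min\Big(1,\frac T{r^2}\Big)^{1/3}
\Big(r^{2/q}\Theta(r)^{1/6}+r^2\sup_t\|\w\|_{L^q(D_r^*)}\Big),
\end{equation}
and
\begin{equation}\label{best}
|b|\lesssim N_r^{C_*}\,\frac r{r+\sqrt t}\qquad\text{on }D_r .
\end{equation}
On $\{d>r_0\}$ we have $|b|\lesssim1$, and
\begin{equation}\label{far}
\|S\one_{d>r_0}\|_{1,1}+\|S\one_{d>r_0}\|_{1,p}\lesssim T^{1/2}.
\end{equation}
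\end{proposition}

\subsection{Expansion of the magnetic potential}

Let $\tilde A(t,y)=A(t,z_i(t)+y)$, and drop the index $i$. Then $(\pt_t+V\cdot\nabla-\Delta)\tilde A=0$. Let $\mathcal P$ be the span of $1$ and $|y|^2+4t$. Its elements solve $\cM_\alpha P=0$. Hence, for $P\in\mathcal P$, the function $a=\tilde A-H-P$ satisfies
\begin{equation}\label{aeq}
\pt_ta+V\cdot\nabla a-\Delta a=-E\cdot\nabla(H+P).
\end{equation}

\begin{lemma}\label{init}
For $|y|\le4r_0$,
\[
|\tilde A-H-A_0(z(0))|\lesssim|y|^2+t+(\lambda t)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $A_{\rm app}=A_0+\sum_i\chi(y_i)\big(H_i(t,y_i)-\zeta_i\cdot y_i\big)$. For $|y_i|\le4r_0$,
\[
(\pt_t+u\cdot\nabla-\Delta)A_{\rm app}=E_i\cdot\nabla H_i+V_i\cdot(\nabla A_0-\zeta_i)+\dot z_i\cdot\nabla A_0-\Delta A_0 .
\]
Since $|\nabla A_0-\zeta_i|\lesssim|y_i|+t$, the right side is $O(1+t/|y_i|+|E_i|)$. Elsewhere the residual is bounded, by \eqref{Hbd} and Lemma \ref{vel}. By \eqref{U} and \eqref{core32}, the residual is therefore the sum of a bounded function and a function of size $O(t+\lambda^{1/3})$ in $L^{3/2}$. Duhamel's formula and \eqref{nash} give
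\[
\|A-A_{\rm app}\|_{L^\infty}\lesssim t+(\lambda t)^{1/3}.
\]
Taylor's formula for $A_0$ and the bound $|\dot z_i|\lesssim1$ finish the proof.
\end{proof}

\begin{lemma}\label{exp}
Let $r\ge\ell$ and $64r^2\le t_0\le T$. There is $P=c+c'(|y|^2+4(t-t_0))$ such that
\[
\sup_{Q_{4r}(t_0)}|\tilde A-H-P|\lesssim\frac{r^2}{\sqrt{t_0}}\,\Theta(r),\qquad
\sqrt{t_0}\,|c'|\lesssim\sqrt{t_0}+(\lambda/r)^{1/3}.
\]
\end{lemma}

\begin{proof}
We iterate Lemma \ref{step} on the cylinders $Q_{\varrho_n}(t_0)$, where $\varrho_n=\mu^n\sqrt{t_0}/2$, for as long as $\varrho_n\ge4r$. Put $e_n=\varrho_n+(\lambda/\varrho_n)^{1/3}$. Then
\[
\sum_ne_n\lesssim\Xi:=\sqrt{t_0}+(\lambda/r)^{1/3},
\]
which is small when $T$ and $\eps$ are small.

After rescaling to $Q_1$, the drift is within $O(e_n)$ of $\alpha y^\perp/|y|^2$ in $L^\infty_tL^{3/2}_y$, by \eqref{V}. Its stream function is bounded in $BMO$. Indeed, it is the logarithmic potential of a measure of mass $|\Gamma|$ plus a Lipschitz function. So Lemma \ref{step} applies at each scale.

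Start from $P_0=A_0(z(0))$. Given $P_n$, with coefficient $c_n'$, set
\[
x_n=\sqrt{t_0}\,\varrho_n^{-2}\sup_{Q_{\varrho_n}(t_0)}|\tilde A-H-P_n|,\qquad v_n=\sqrt{t_0}\,|c_n'| .
\]
Lemma \ref{init} gives $x_0\lesssim e_0$, and $v_0=0$. By \eqref{Hbd} and \eqref{V}, the rescaled right side of \eqref{aeq} has norm $O(\varrho_n^2t_0^{-1/2}e_n(1+v_n))$ in $L^\infty_tL^{3/2}_y$. Lemma \ref{step} then provides $P_{n+1}$ with
\[
x_{n+1}\le\mu^\delta x_n+Ce_n(1+v_n),\qquad v_{n+1}\le v_n+Cx_n+Ce_n(1+v_n).
\]
Summing these inequalities gives $\max v_n\lesssim\Xi(1+\max v_n)$, so $v_n\lesssim\Xi$. The first inequality now yields
\[
x_n\lesssim\sum_{m\le n}(\varrho_n/\varrho_m)^\delta e_m\lesssim\Theta(\varrho_n).
\]
We take the last $n$ with $\varrho_n\ge4r$.
\end{proof}

\subsection{Estimating the force}

\begin{proof}[Proof of Proposition \ref{lor}]
First let $r>\ell$. Cover $[0,T]$ by $[0,\min(T,64r^2)]$ and by intervals $(t_0-r^2,t_0]$ with $t_0\ge64r^2$, with bounded overlap. On the first interval, take $P=A_0(z(0))$ and set $t_0=0$. On the others, take $P$ from Lemma \ref{exp}. Put
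\[
a=\tilde A-H-P,\qquad \fs=\frac{r^2}{r+\sqrt{t_0}},\qquad \mathsf w=r^{2-2/q}\sup_t\|\w\|_{L^q(D_r^*)} .
\]

Rescale space by $r$ and time by $r^2$, and multiply velocities by $r$. Until further notice, norms refer to these variables, on the annulus $\frac14<|y|<2$. Lemmas \ref{init} and \ref{exp} give $|a|\lesssim\fs\Theta$. On the first interval we also have $\|a(0)\|_{C^3}\lesssim r^2\lesssim\fs\Theta$. The derivatives of $H+P$ of orders one to three are $O(\fs)$.

On $\frac18<|y|<4$, the field $E$ is $O(\Theta)$ in $L^{3/2}$ and $O(N_r)$ in $L^\infty$. It is divergence free, and its curl is the rescaled vorticity. Interpolation and the interior div-curl estimate give, at each time,
\[
\|E\|_{L^8}\lesssim N_r\Theta^{1/6},\qquad \|E\|_{W^{1,q}}\lesssim\Theta+\mathsf w .
\]
Apply Lemma \ref{reg} to \eqref{aeq}. On $\frac12<|y|<1$ we obtain
\[
\|\nabla a\|_{L^\infty_{t,y}}\lesssim N_r^{C_*}\fs\,\Theta^{1/6},\qquad
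\|\nabla^3a\|_{L^q_{t,y}}\lesssim N_r^{C_*}\fs\,(\Theta^{1/6}+\mathsf w).
\]
The first bound proves \eqref{best}.

Since $\Delta P$ is constant,
\[
\{\tilde A,\Delta\tilde A\}-\{H,\Delta H\}=\{H+P+a,\Delta a\}+\{a,\Delta H\}+\{P,\Delta H\}.
\]
The last term vanishes on the first interval. On the others, \eqref{Hbd} and Lemma \ref{exp} bound it by
\[
C\fs^2\big(\sqrt{t_0}+(\lambda/r)^{1/3}\big)\big(r/\sqrt{t_0}\big)^\delta\lesssim\fs^2\Theta .
\]
So the left side is $O(N_r^{C_*}\fs^2(\Theta^{1/6}+\mathsf w))$ in $L^q_{t,y}$.

We return to the original variables. Each time interval contributes at most
\[
CN_r^{C_*}\,r^{2/q}\,\frac{r^2}{r^2+t_0}\,(\Theta^{1/6}+\mathsf w)
\]
to the left side of \eqref{Sest}. Summing gives the factor $|\log r|$. If $T<r^2$, H\"older's inequality in time gives the additional factor $(T/r^2)^{1-1/q}\le(T/r^2)^{1/3}$.

For $r=\ell$, we have $S^0=0$ on $D_\ell$. Lemmas \ref{init} and \ref{exp} show that $\tilde A$ differs from a constant by $O(\fs)$ on each cylinder. We apply Lemma \ref{reg} directly to this difference, on balls instead of annuli. The rescaled drift is $O(N_\ell)$, and its gradient is $O(N_\ell+\mathsf w)$ in $L^q$. This gives \eqref{Sest} and \eqref{best}, because $\Theta(\ell)\gtrsim N_\ell^{-1}$.

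Finally, on $\{d>r_0/4\}$ the velocity is bounded, and $\w$ is bounded in $L^p$ by \eqref{B1} and Lemma \ref{loc}. The maximum principle gives $|A|\le\|A_0\|_{L^\infty}$. Comparison with a multiple of $e^{Ct-|x|}$ outside a large ball then gives $|A|\lesssim e^{-|x|}$. Cover $\{d>r_0\}$ by fixed balls $B$ of radius $r_0/8$ whose doubles stay in $\{d>r_0/4\}$. Lemma \ref{reg} yields $|b|\lesssim1$ and $\|S\|_{L^p((0,T)\times B)}\lesssim\sup_Be^{-|x|}$. Summation proves \eqref{far}.
\end{proof}

\section{Estimates for the regular part}\label{sec-reg}

It remains to improve the bounds on the vorticity created by the Lorentz force.

\begin{proposition}\label{regpart}
The bounds \eqref{B3} hold with half their right sides. So does \eqref{B1}, if $M$ is large enough in terms of the data.
\end{proposition}

\subsection{Vorticity created in the cores}

\begin{lemma}\label{inner}
We have
\[
\|\Fin\|_{1,1}\lesssim_*\eps^{1+70\kappa},\qquad \|\Fin\|_{1,2}\lesssim_*\eps^{1/2},\qquad \|\Fin\|_{1,p}\lesssim_*\eps^{-1-4\kappa},
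\]
and $\|\Fin\one_{d>R_2}\|_{1,p}\lesssim_*\eps^{-1/2-8\kappa}$.
\end{lemma}

\begin{proof}
Consider first $S^0\one_{d<R(t)}$. For $t\le\eps$, it is supported in $d\lesssim\eps^{3/4-\kappa}$. For $t\ge\eps$, we have $d^2/t\lesssim\eps^{1/2-2\kappa}$ on its support. Thus \eqref{S0bd} gives
\[
\|S^0\one_{d<R(t)}\|_{1,q}\lesssim\eps^{(3/2-2\kappa)/q}+\eps^{(1-2\kappa)/q+\delta/3}\,|\log\eps| .
\]
This is acceptable for $q=1,2,p$. The term vanishes for $d>R_2$.

For $S-S^0$ we use \eqref{Sest} with $r\le R_4$. There are $O(|\log\eps|)$ such scales. Note that $\Theta(R_4)\lesssim R_4^\delta$ and $\|f+g\|_{L^2}\lesssim1$.

\emph{The $L^1$ norm.} Each $\rho_l$ has mass $\lesssim_*\lambda^2/r^2$ in $D_r^*$. Interpolating with $\rho_l\lesssim\eps^{-2}$ gives
\[
r^2\|\w\|_{L^{3/2}(D_r^*)}\lesssim_*r^{4/3}\big((\lambda/r)^{2/3}+r\big)\lesssim r^{4/3}\Theta(r).
\]
Take $q=\frac32$ in \eqref{Sest} and apply H\"older's inequality on $D_r$. We get
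\[
\|(S-S^0)\one_{D_r}\|_{1,1}\lesssim_*r^2\Theta(r)^{1/6}\lesssim R_4^{2+\delta/6}\lesssim\eps^{1+70\kappa}.
\]

\emph{The $L^2$ norm.} For $r>\ell$, Lemma \ref{smooth} gives
\[
r^2\|\rho_l\|_{L^2(D_r^*)}\lesssim_*r^2\cdot\frac\lambda r\cdot\min\Big(\frac1\eps,\frac1{r^2}\Big)\lesssim_*\min\Big(r,\frac\eps r\Big)\le\eps^{1/2}.
\]
For $r=\ell$ the same bound follows from $\|\rho_l\|_{L^2}\lesssim\eps^{-1}$. Also $r\Theta(r)^{1/6}+r^2\lesssim R_4^{1+\delta/6}\lesssim\eps^{1/2}$. We conclude by \eqref{Sest} with $q=2$.

\emph{The $L^p$ norm.} For $r\le R_2$ we use $\|\w\|_{L^p}\lesssim\eps^{-2}$, which gives the bound $R_2^2\eps^{-2}$. For $R_2<r\le R_4$, the functions $\rho_l$ are negligible on $D_r^*$ by Lemma \ref{loc}(a). Then $\|\w\|_{L^p(D_r^*)}\lesssim\eps^{-3/2}$ by \eqref{B1} and \eqref{B3}, which gives the bound $R_4^2\eps^{-3/2}$.
\end{proof}

\subsection{Vorticity created outside the cores}

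\begin{lemma}\label{outer}
The left side of \eqref{B1}, with $f^\sharp$ in place of $f$, is at most $CT^{\gamma/4}+o(1)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $R_4<r\le r_0$ be dyadic. We first bound $\w$ on $D_r^*$. By Lemma \ref{loc}, the functions $\rho_l$ are negligible there, and so is the part of $g$ generated in $d\le R_2$. The rest of $g$ is negligible there if $r\ge R_5$. If $r<R_5$, its $L^p$ norm is $O(\eps^{-1/2-9\kappa})=O(r^{-3/2})$ by Lemma \ref{inner}. Hence
\[
r^2\|\w\|_{L^p(D_r^*)}\lesssim r^{1/2}\le r^{2/p+2\gamma}.
\]
Moreover $\Theta(r)^{1/6}\lesssim r^{2\gamma}$, $N_r=1$, and $\min(1,T/r^2)^{1/3}\le(T/r^2)^{\gamma/4}$. So \eqref{Sest} gives
\begin{equation}\label{shell}
\|F^\sharp\one_{D_r}\|_{1,p}\lesssim T^{\gamma/4}r^{2/p+\gamma},\qquad \|F^\sharp\one_{D_r}\|_{1,1}\lesssim T^{\gamma/4}r^{2+\gamma}.
\end{equation}
By \eqref{far}, these bounds remain true if we enlarge $D_{r_0}$ to $\{d>r_0/2\}$. We do so and write $f^\sharp=\sum_rh_r$, where $\cL h_r=F^\sharp\one_{D_r}$ and $h_r(0)=0$. The $L^1$ and $L^p$ bounds follow by summation.

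Now let $\varrho\ge\eps$. If $r\le\eps^{1/5}$, then $\varrho\ge r^5$. If $r>\eps^{1/5}$ and $\varrho<r^2$, then $h_r$ is negligible in $L^p(B(z_i,\varrho))$ by Lemma \ref{loc}(c). In every case that is not negligible, we thus have $\varrho\ge r^5$, and
\[
\varrho^{-2/p}\|h_r\|_{L^p}\lesssim T^{\gamma/4}r^{\gamma-10/p}\le T^{\gamma/4}r^{\gamma/2}.
\]
Summing over $r$ completes the proof.
\end{proof}

\begin{lemma}\label{flat}
There is $C_1$, depending only on the data, such that $\|f^\flat\|_{L^1}+\|f^\flat\|_{L^\infty}\le C_1+CT$.
\end{lemma}

\begin{proof}
The constants in \eqref{S0bd} depend only on the data. Summing over dyadic annuli gives the $L^1$ bound.

For the $L^\infty$ bound we construct a barrier. Let $\varphi(\tau)=1/\cosh(\delta\tau)$ and
\[
\Phi_i=\int_{\tau_i}^\infty\varphi(\tau)\,d\tau,\qquad \tau_i=\log\frac{\max(|y_i|,R(t))^2}t .
\]
Then $0\le\Phi_i\le\pi/\delta$. By \eqref{S0bd},
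\[
|F^\flat|\le C_2\sum_it^{-1}\varphi(\tau_i)\,\one_{R(t)\le|y_i|\le r_0},
\]
where $C_2$ depends only on the data.

For $|y_i|<R(t)$ we have $\cL\Phi_i\ge0$, because $R(t)^2/t$ decreases. On $|y_i|=R(t)$, the term $-\nu\Delta\Phi_i$ contributes a nonnegative measure. For $R(t)<|y_i|\le8r_0$, we use $|\varphi'|\le\varphi$ and \eqref{rad}:
\[
\cL\Phi_i\ge\varphi(\tau_i)\Big(\frac1t-\frac{2|V_i\cdot y_i|}{|y_i|^2}-\frac{4\nu}{|y_i|^2}\Big)
\ge\varphi(\tau_i)\Big(\frac3{4t}-C\log\frac1{|y_i|}\Big).
\]
If $|y_i|\ge t$, then $C\log(1/|y_i|)\le1/(4t)$ for small $T$. If $|y_i|<t$, then $\varphi(\tau_i)\le2|y_i|^\delta$, so $\varphi(\tau_i)\log(1/|y_i|)$ is bounded. In both cases $\cL\Phi_i\ge\varphi(\tau_i)/(2t)-C$.

Multiplying by $\chi(y_i)$ produces only bounded commutator terms. The comparison principle therefore gives
\[
|f^\flat|\le\|f_0^\nu\|_{L^\infty}+2C_2\sum_i\chi(y_i)\Phi_i+Ct .\qedhere
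\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{regpart}]
Lemma \ref{inner} improves \eqref{B3}. For small $T$ and $\eps$, Lemmas \ref{outer} and \ref{flat} bound the left side of \eqref{B1} by $4(C_1+1)+1$. We take $M=8C_1+10$.
\end{proof}

Propositions \ref{conc} and \ref{regpart} together prove Proposition \ref{boot}.

\section{Proof of the main theorems}

\subsection{The inviscid limit}

\begin{proof}[Proof of Theorem \ref{main}]
The uniform estimates follow from Propositions \ref{boot}, \ref{conc} and \ref{lor}, after decreasing $T$. For the bound on $b^\nu$, note that $N_r^{C_*}r\le\eps^{2/5}$ when $r\le R_4$.

The paths $z_i^\nu$ are uniformly Lipschitz, so they converge along a subsequence to paths that do not meet. On compact sets disjoint from these paths, including at $t=0$, Lemma \ref{reg} and the proof of Proposition \ref{lor} bound $\nabla A^\nu$ in a H\"older space and $\nabla^3A^\nu$ in $L^p_{t,x}$. Along a further subsequence, $(A^\nu,b^\nu)\to(A,b)$ uniformly and $S^\nu\rightharpoonup b\cdot\nabla j$ in $L^p$ on these sets. The bounds on $b$ pass to the limit. By \eqref{best} and Lemma \ref{init}, $b$ is bounded and $A$ extends continuously to the paths.

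By \eqref{S0bd} and \eqref{shell}, the source $F^\flat+F^\sharp$ of $f^\nu$ has mass $O(r^2)$ in $\{d<r\}$. Its mass at spatial infinity is uniformly small, by the proof of \eqref{far}. On $\{d>r\}$ it equals $S^\nu$ once $\nu$ is small. So these sources converge weakly to $b\cdot\nabla j$ in $L^1((0,T)\times\RR^2)$, and in particular they are equi-integrable. The same estimates, summed over dyadic scales, give $b\cdot\nabla j\in L^1(0,T;L^1\cap L^p)$.

The velocities are bounded in $L^\infty_tL^{3/2}_{\rm loc}$, and $p\ge3$. The equation for $f^\nu$ then shows that $f^\nu$ is equicontinuous in time with values in distributions. Along a subsequence, $f^\nu(t)\rightharpoonup f(t)$ in $L^p$, uniformly in $t$. Consequently $K\star f^\nu\to K\star f$ locally uniformly. With \eqref{Kg} and \eqref{core32}, this gives $u^\nu\to u$ in $L^\infty_tL^{3/2}_{\rm loc}$. We can now pass to the limit in $u^\nu f^\nu$ and $u^\nu A^\nu$, which proves the first two equations of \eqref{VW} on the whole plane.

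Finally, let $\nu\to0$ in $\dot z_i^\nu=\int U_i\rho_i^\nu$. Lemma \ref{loc}(a), \eqref{Kg} and the convergence of $K\star f^\nu$ give the equation for $z_i$. The second bound in \eqref{avg} follows from \eqref{B1} by lower semicontinuity.
\end{proof}

\subsection{Sharpness of the threshold}\label{sec-sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that such a solution exists. Let $\alpha=\Gamma_1/2\pi$, so that $1<\sigma\le2$. Let $H$ be given by \eqref{H} with $\zeta=\nabla A_0(z_1^0)\ne0$. For small $h>0$, set
\[
A_h(t,y)=h^{-1}\big(A(h^2t,z_1(h^2t)+hy)-A_0(z_1^0)\big),\qquad 0\le t\le1 .
\]
The gradients $\nabla A_h$ are uniformly bounded, and $A_h(0,y)\to\zeta\cdot y$. Away from $y=0$, the function $A_h$ solves a drift-diffusion equation whose drift is $\alpha y^\perp/|y|^2+O(h)$, locally uniformly. By Lemma \ref{reg}, a subsequence converges together with its gradient, locally uniformly in $y\neq0$. The limit $A_*$ is Lipschitz in $y$ and solves $\cM_\alpha A_*=0$ for $y\ne0$, with data $\zeta\cdot y$.

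We claim that $A_*=H$. Test the equation for $A_*-H$ with $(A_*-H)e^{-|y|}$ times a radial cutoff that removes $B_\varrho$. The drift term vanishes because the weight is radial. The error from the cutoff is $O(\varrho)$. Letting $\varrho\to0$ and applying Gronwall's lemma proves the claim.

Fix a radial function $\phi_1\ge0$, not identically zero, smooth and compactly supported in $\frac12<|y|<1$. Let $\phi=\phi_1(\cdot/\varrho)$. Test the equation for $f$ with $h^{-2}\phi((x-z_1(t))/h)$ on $[0,h^2]$. By the hypothesis on $f$, the terms at the two endpoints are at most $C\varrho^2$. The velocity of the first vortex is orthogonal to $\nabla\phi$, and the remaining transport term is $O(h)$ for fixed $\varrho$. The Lorentz term is quadratic in $\nabla A_h$, so it passes to the limit. We conclude that
\begin{equation}\label{torque}
\Big|\int_0^1\!\!\int\{H,\Delta H\}\,\phi\,dy\,dt\Big|\le C\varrho^2\qquad\text{for all }\varrho\in(0,1).
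\end{equation}

We now compute the left side. Denote angular means by $\langle\cdot\rangle$. Then
\[
\langle\{H,\Delta H\}\rangle=-r^{-1}\pt_r\langle\Delta H\,\pt_\theta H\rangle,\qquad \Delta H=\pt_tH+\alpha r^{-2}\pt_\theta H .
\]
By \eqref{H}, $H=\operatorname{Re}\big(c\,r^st^{(1-s)/2}e^{i\theta}(1+O(r^2/t))\big)$ with $c\ne0$, and this expansion can be differentiated. Hence, for $r^2\le t$,
\[
\langle\{H,\Delta H\}\rangle=-\alpha(\sigma-1)|c|^2\,t^{1-\sigma}r^{2\sigma-4}\big(1+O(r^2/t)\big).
\]
For a large fixed $L$, the times $t\le L\varrho^2$ contribute $O(\varrho^2)$ to \eqref{torque}, by \eqref{Hbd}. The later times all contribute with the same sign. Therefore \eqref{torque} implies
\[
\varrho^{2\sigma-4}\int_{L\varrho^2}^1t^{1-\sigma}\,dt\le C .
\]
As $\varrho\to0$, the left side diverges like $\varrho^{2\sigma-4}$ if $\sigma<2$, and logarithmically if $\sigma=2$. This is a contradiction.
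\end{proof}

\appendix
\section{Appendix}

We collect the parabolic estimates used above. Two results are quoted.

The first is Nash's estimate \cite{Na}. Let $V$ be bounded and divergence free, and let $D>0$. The solution operator of $\pt_t+V\cdot\nabla-D\Delta$, on $\RR^2$ or on a disk with Dirichlet conditions, satisfies
\begin{equation}\label{nash}
\|a(t)\|_{L^\infty}\le C\big(D(t-\tau)\big)^{-1/q}\|a(\tau)\|_{L^q},\qquad 1\le q\le\infty,
\end{equation}
with $C$ independent of $V$.

The second follows from the Harnack inequality of Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite[Theorem 1.1]{SSSZ}. Let $a$ be a classical solution of $\pt_ta+\nabla^\perp\psi\cdot\nabla a=\Delta a$ in $Q_1$, with $|a|\le1$. Then $a$ is H\"older continuous in $Q_{1/2}$, with exponent and norm depending only on the norm of $\psi$ in $L^\infty_tBMO(B_1)$.

\begin{lemma}\label{model}
Let $0<\delta\le\frac14$ and $2+2\delta<\sigma$. Suppose that $|a|\le1$ and $\cM_\alpha a=0$ in $Q_1\cap\{y\ne0\}$. Then there is $P\in\mathcal P$, with coefficients bounded by $C$, such that $|a-P|\le C\varrho^{2+2\delta}$ on $Q_\varrho\cap\{y\neq0\}$ for all $\varrho\le1$.
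\end{lemma}

\begin{proof}
The angular mean of $a$ is a bounded solution of the heat equation for $y\neq0$. It therefore extends to a smooth radial solution. Its Taylor expansion provides $P$, with error $O(\varrho^4)$. We may now assume that $a$ has zero angular mean.

The $L^2_\theta$ norm of $a$ is a subsolution of $\pt_t-\pt_r^2-r^{-1}\pt_r+r^{-2}$. Let $v(t,r)$ be the radial solution of the heat equation in $\RR^4$ with $v(-1,r)=1/r$. Compare with $Crv+e/r$ and let $e\to0$. This shows that the $L^2_\theta$ norm is $O(r)$ for $t\ge-\frac34$. Interior estimates on annuli then give
\[
|a|+r^2|\pt_ta|\lesssim r\qquad\text{in }Q_{1/2}.
\]
In particular, $a$ is $\frac12$-H\"older in time, uniformly in $y$. Time differences of $a$ are again solutions with zero angular mean. Iterating on difference quotients, as in \cite[Lemma 5.6]{CC}, we find that $\pt_ta$ is bounded on a smaller cylinder. Applying the preceding estimate to $\pt_ta$ gives $|\pt_ta|\lesssim r$ on some $Q_{r_1}$.

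The Fourier coefficients of $a$ thus satisfy
\[
a_m''+r^{-1}a_m'-s_m^2r^{-2}a_m=O(r),\qquad s_m=\sqrt{m^2+i\alpha m}.
\]
Here $\operatorname{Re}s_m\ge\max(|m|,\sigma)$ for $m\ne0$. Variation of constants, with the kernel $-(2s_m)^{-1}\min(r/r',r'/r)^{s_m}\,r'\,dr'$, and the boundedness of $a_m$ give
\[
|a_m|\lesssim m^{-2}r^{2+2\delta}+(r/r_1)^{\operatorname{Re}s_m}.
\]
Summing over $m$ proves the claim for $\varrho\le r_1/2$. For larger $\varrho$ it is trivial.
\end{proof}

The next lemma is obtained by the usual compactness method for excess decay.

\begin{lemma}\label{step}
Let $\alpha,\delta$ be as in Lemma \ref{model}, and let $M_0>0$. There are $\mu\in(0,\frac14)$ and $e_*,C>0$ with the following property. Let $V=\nabla^\perp\psi$ be bounded and smooth in $y$, with
\[
\|\psi\|_{L^\infty_tBMO(B_1)}\le M_0,\qquad \big\|V-\alpha y^\perp/|y|^2\big\|_{L^\infty_tL^{3/2}(B_1)}\le e_* .
\]
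If $\pt_ta+V\cdot\nabla a-\Delta a=F$ in $Q_1$, then there is $P\in\mathcal P$ such that
\[
\sup_{Q_\mu}|a-P|\le\mu^{2+\delta}\sup_{Q_1}|a|+C\|F\|_{L^\infty_tL^{3/2}_y},\qquad
\sup_{Q_1}|P|\le C\Big(\sup_{Q_1}|a|+\|F\|_{L^\infty_tL^{3/2}_y}\Big).
\]
\end{lemma}

\begin{proof}
Subtract the solution with source $F$ and zero initial and boundary data. By \eqref{nash}, it is bounded by $C\|F\|_{L^\infty_tL^{3/2}_y}$. We may therefore assume that $F=0$ and $|a|\le1$.

Let $C'$ be the constant of Lemma \ref{model}, rescaled to $Q_{1/2}$, and choose $\mu$ with $C'\mu^\delta\le\frac12$. If no $e_*$ works, there are counterexamples $a_n$ whose drifts converge to $\alpha y^\perp/|y|^2$ in $L^\infty_tL^{3/2}_y$. By the H\"older estimate quoted above, a subsequence converges uniformly on $Q_{1/2}$. The limit solves $\cM_\alpha a=0$ for $y\ne0$. Lemma \ref{model} gives $P$ with $|a-P|\le\frac12\mu^{2+\delta}$ on $Q_\mu$. This $P$ works for $a_n$ when $n$ is large, which is a contradiction.
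\end{proof}

\begin{lemma}\label{reg}
Let $\Omega'\Subset\Omega$ be bounded open sets, and let $1<q<\infty$. Take either $J=(-2,0]$ and $J'=(-1,0]$, or $J=J'=[0,\tau]$ with $\tau\le64$. Suppose that $\pt_ta+V\cdot\nabla a-\Delta a=F$ in $J\times\Omega$, with $|V|\le\Lambda$ and $\Lambda\ge1$. Put $m=\|a\|_{L^\infty}+\|F\|_{L^8}$, and add $\|a(0)\|_{C^3}$ to $m$ in the second case. Then
\begin{align*}
\|\nabla a\|_{L^\infty(J'\times\Omega')}&\le C\Lambda^{C_*}m,\\
\|\nabla^3a\|_{L^q(J'\times\Omega')}&\le C\Lambda^{C_*}\big(m(1+\|\nabla V\|_{L^q})+\|\nabla F\|_{L^q}\big),
\end{align*}
where $C_*$ depends only on $q$. The first bound also holds for a parabolic H\"older norm of $\nabla a$.
\end{lemma}

\begin{proof}
On cylinders of radius comparable to $1/\Lambda$, the rescaled drift is bounded. Apply the local $W^{2,1}_8$ estimate \cite[Chapter IV]{LSU} on such cylinders. Since $8>4$, the parabolic Sobolev embedding gives the first bound and its H\"older version. For the second, apply the local $W^{2,1}_q$ estimate to $\nabla a$. It solves the same equation with source $\nabla F-(\nabla V)^T\nabla a$. Rescaling and summing over the cylinders cost only powers of $\Lambda$.
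\end{proof}

\end{document}
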